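\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Cb}{\mathcal C}
\newcommand{\Rd}{\mathfrak D}
\newcommand{\BN}{\widetilde{\mathrm{BN}}}
\newcommand{\Kh}{\widetilde{\mathrm{Kh}}}
\newcommand{\kk}{\mathbf k}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\newcommand{\hh}{\mathsf h}
\newcommand{\qq}{\mathsf q}
\newcommand{\bth}{\bar\theta}

\title{Cabling operators and pinch moves in Khovanov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marian computed how 2-cabling a strongly invertible knot acts on the Bar-Natan multicurve of its quotient tangle. We compute the action of every $(p,q)$-cabling, over any field, including gradings and local systems. The formula is a recursion along the pinch moves of the torus knot $T(p,q)$. For even $p$, the non-compact component of the output is one of two curves up to mirroring and framing, and we list all curves that arise in this way. For odd $p$, the non-compact component of the output determines that of the input.
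\end{abstract}

\section{Introduction}

Hanselman and Watson showed that cabling acts on the immersed curves of knot Floer homology by an explicit geometric rule \cite{HW}. Marian \cite{Mar} took up the corresponding problem in Khovanov theory, where the natural inputs are strongly invertible knots. The exterior of such a knot $K$ is the double cover of a ball branched along a 4-ended tangle $T$. This tangle is \emph{cap-trivial}: its closure $T(\infty)$ is unknotted. It is \emph{Seifert-framed} if each rational closure $T(s)$ is doubly covered by $S^3_s(K)$. The strong inversion passes to the cable $K_{p,q}$, where $p\ge2$ is the winding number and $\gcd(p,q)=1$. This gives an operator $\Cb_{p,q}$ on Seifert-framed cap-trivial tangles. The problem is to express the multicurve $\BN(\Cb_{p,q}T)$ of Kotelskiy--Watson--Zibrowius \cite{KWZ19} in terms of $\BN(T)$.

Marian solves this for $p=2$ by simplifying the complex of an explicit annular tangle. He finds that the operator ignores the $D_\bullet$-arrows of its input. As a consequence, the non-compact component of the output is that of the unknot or of the trefoil, up to mirroring and framing. He expects other cables to require a computer. We solve the problem for all $p$ and $q$, over an arbitrary field $\kk$. His geography theorem is the case $p=2$ of the following.

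\begin{thm}\label{thm:geo}
Let $T$ be a Seifert-framed cap-trivial tangle. Ignore gradings.
\begin{enumerate}
\item[(a)] Let $p$ be even, and let $0<q_0<p$ be the residue of $q$. Up to mirroring and framing, the non-compact component of $\BN(\Cb_{p,q}T)$ is that of the quotient tangle of $T(p,q_0)$ or of $T(p,q_0+p)$.
\item[(b)] Let $p$ be odd. The non-compact component of $\BN(\Cb_{p,q}T)$ determines that of $\BN(T)$. For each such $(p,q)$, infinitely many curves occur, even up to mirroring and framing.
\end{enumerate}
\end{thm}

This follows from a formula for the whole multicurve, which needs some notation. Write $x=D_\bullet$, $z=D_\circ$ and $y=S^2$ in the Bar-Natan algebra, and let $\Rd(T)$ be the type D structure corresponding to $\BN(T)$. If the arrows labelled by powers of $x$ are erased, then $\Rd(T)$ falls apart (Lemma~\ref{lem:shape}). One piece, the \emph{tail}, is the complex of an integer tangle $Q_n$. The others are \emph{chains}
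\[
\bullet\xra{S}\circ\xra{z}\circ\xra{y}\cdots\xra{z}\circ\xra{S}\bullet .
\]
Put $n(T)=n$, and let $\kappa(T)=\kappa$ be the total number of vertices $\circ$ in the chains. The latter is the dimension of Watson's invariant $\varkappa$ \cite{Wat,KWZ21}. Collapse the tail to a vertex $t$, and each chain with $2j$ vertices $\circ$ to an arrow $u^j$. The result is a complex $\A(T)$ over
\[
A=\kk[x,u]/(xu).
\]
Together with $n$, it determines $\BN(T)$.

Call the source of a $u$-arrow \emph{negative} and its target \emph{positive}, and choose a sign for $t$. We call such a graph a \emph{signed complex} if no arrow labelled $x^1$ runs from a positive to a negative vertex. For $\A(T)$ this holds with either sign on $t$ (Lemma~\ref{lem:nowrap}). \emph{Transposition} reverses all arrows and all signs.

\begin{defn}\label{def:Sigma}
For a signed complex $M$, the signed complex $\Sigma_-M$ is obtained as follows.
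\begin{enumerate}
\item Replace each label $u^j$ by $u^{j+2}$.
\item Raise by one the exponent of each $x$-arrow from a negative to a positive vertex. Lower by one the exponent of each $x$-arrow from a positive to a negative vertex.
\item At each positive vertex $b$ that was not joined to another positive vertex by an arrow $x^1$, attach
$b\xra{x}b'\xla{-u^2}\hat b$.
Move the old $x$-arrow at $b$, if there is one, to $\hat b$.
\end{enumerate}
Coefficients and local systems are unchanged. Define $\Sigma_+M$ by transposing, applying $\Sigma_-$, and transposing back.
\end{defn}

Let $C_j=\mathrm{Cone}(x)\otimes\mathrm{Cone}(u^j)$ be the anticommuting square. Then $\Sigma_\pm C_j=C_{j+2}$. The curve underlying $C_2$ is the compact curve called $C$ in \cite{Mar}.

Next put $(p_1,q_1)=(p,q)$. While $p_i\ge2$, choose $r,c\in\mathbb Z$ with $0<r\le p_i/2$ and $q_ir-p_ic=\pm1$, and set
\[
(p_{i+1},q_{i+1})=(p_i-2r,\;q_i-2c).
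\]
This is the \emph{pinch move} on torus knots \cite{Bat,JVC}. After $N$ moves we reach $p_{N+1}=0$ if $p$ is even, and $p_{N+1}=1$ if $p$ is odd. The only ambiguity is the sign of $q_{N+1}$ for even $p$, and it plays no role.

\begin{thm}[Cabling formula]\label{thm:main}
Let $T$ be Seifert-framed and cap-trivial, with $n=n(T)$ and $\kappa=\kappa(T)$. Put
\[
\epsilon=\operatorname{sign}(np-q),\qquad P_i=\kappa p_i+|q_i-np_i|,\qquad
\ell_i=\frac{p_iP_i-p_{i+1}P_{i+1}-2}{4},\qquad \eta_i=(-1)^{\ell_i}\epsilon .
\]
Let $M_{N+1}$ be $\A(T)$ if $p$ is odd, and the single vertex $t$ if $p$ is even. Give $t$ the sign $\epsilon$. For $i=N,\dots,1$ let
\[
M_i=\Sigma_{\eta_i}M_{i+1}\oplus C_2^{\oplus m_i},
\]
where $m_i$ is such that $M_i$ has exactly $\ell_i$ $u$-arrows. Then $\A(\Cb_{p,q}T)\cong M_1$. Moreover
\[
n(\Cb_{p,q}T)=\begin{cases}pq+2\epsilon N&p\text{ even},\\ pq+2\epsilon N+n-q_{N+1}&p\text{ odd},\end{cases}
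\qquad
\kappa(\Cb_{p,q}T)=pP_1-|n(\Cb_{p,q}T)-pq| .
\]
\end{thm}

The relative bigradings are given in Remark~\ref{rmk:gr}. For even $p$ the recursion has a closed solution. For even integers $a_1>\dots>a_k>0$ with $k\ge0$, the \emph{spiral} with these exponents is the complex
\begin{equation}\label{eq:spiral}
t\xla{x}\cdot\xra{u^{a_1}}\cdot\xra{x}\cdot\xla{u^{a_2}}\cdot\xla{x}\cdot\xra{u^{a_3}}\cdots
\end{equation}
ending with the arrow $u^{a_k}$, or its transpose.

\begin{cor}\label{cor:even}
Let $p$ be even and put $\ell_{N+1}=0$. Then $\A(\Cb_{p,q}T)$ is the sum of $\lfloor(\ell_i-\ell_{i+1})/2\rfloor$ copies of $C_{2i}$, for $1\le i\le N$, and one spiral. The exponents of the spiral are the numbers $2i$ with $\ell_i-\ell_{i+1}$ odd. It has the form \eqref{eq:spiral} if $\epsilon=-1$, and the transposed form if $\epsilon=+1$. Every spiral occurs for some even $p$ and some $q$.

The relatively bigraded curve $\BN(\Cb_{p,q}T)$ depends only on $\Rd(T)|_{D_\bullet=0}$. Up to gradings and framing, it is the curve of the torus knot $T(p,\,q-np-\epsilon\kappa p)$.
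\end{cor}

So Marian's factorization through $D_\bullet=0$ holds for all even $p$, while Theorem~\ref{thm:main} shows that odd cables retain the $D_\bullet$-arrows. As in \cite{Mar}, our results concern cap-trivial inputs; we do not describe the operator on arbitrary tangles.

The proof regards a cable as a twisted copy of $T$ stacked on a rational tangle. The key fact is the pinch lemma (Lemma~\ref{lem:pinch}): adding opposite full twists to the two factors multiplies the $u$-differential of a suitable unreduced complex by $u^2$. Beyond the framework of \cite{BN,KWZ19}, the one deep input is the classification of the components of Khovanov multicurves \cite{KWZ22,KWZ26}. It is used only in Lemma~\ref{lem:nowrap}.

\subsection{Organization}

Section~\ref{sec:back} fixes conventions and describes the complexes of cap-trivial tangles. Section~\ref{sec:con} constructs the operator from twisting and stacking, and computes these two operations. Section~\ref{sec:str} proves the pinch lemma, deduces the results above, and ends with examples.

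\section{Background on Bar-Natan homology}\label{sec:back}

\subsection{4-ended tangles and the algebra $\B$}

We follow \cite{BN,KWZ19}. The marked end of a tangle is the top-left one. The category $\B$ has objects $\bullet=Q_0$ and $\circ=Q_\infty$. It is generated by $x\colon\bullet\to\bullet$, $z\colon\circ\to\circ$ and the saddles $S_\bullet\colon\bullet\to\circ$, $S_\circ\colon\circ\to\bullet$. Any product of $x$ or $z$ with a saddle is zero. We put $y=S^2$ and $G=y-x-z$. Slopes are normalized so that $\Rd(Q_1)=[\circ\xra{S}\bullet]$. Mirroring a tangle transposes its complex.

We compute with dotted cobordisms. A dot $s$ satisfies $s^2=-Gs$, and vanishes on the component of the marked end. Merging two components identifies their dots. Splitting a component, or adding a tube between two sheets, multiplies by $s_1+s_2+G$. When a morphism of $\B$ is placed inside a larger diagram, $y$ is the tube between its two arcs. Each of $x$ and $z$ is $s_2-s_1$, where $s_1$ is the dot on the arc through its own top-left end.

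Complexes are finitely generated and bigraded, and are taken up to an overall shift. A complex is \emph{reduced} if it has no identity arrows. A reduced complex over $\B$ is \emph{curve-like} if it is given by a graph whose arrows are labelled by paths, with each vertex meeting at most one power of $S$ and at most one power of $x$ or $z$. Over $A$, each vertex meets at most one power of $x$ and one of $u$. To allow local systems, vertices carry vector spaces and arrows carry isomorphisms; both are counted with their dimension.

\begin{thm}[{\cite[\S5]{KWZ19}, \cite[Theorem 1]{KWZ20}}]\label{thm:class}
Every complex over $\B$ or $A$ is homotopy equivalent to a curve-like one, and is isomorphic to it if reduced. The curve-like representative is unique up to isomorphism of labelled graphs and conjugacy of local systems.
\end{thm}

In \cite{KWZ20} the two variables carry the gradings of knot Floer homology, but the classification does not depend on this choice; see also \cite[Theorem 4.3]{HKK}. For us an arrow $x^k$ raises the homological and quantum degrees by $(1,2k)$, and an arrow $u^j$ raises them by $(2j+1,4j)$.

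\subsection{Collapsing chains}

The passage to $A$ kills the object $\circ$. This is the quotient cut out by the categorified second Jones--Wenzl projector \cite{CK}, with $u$ its periodicity map \cite{Hog}. We use the following elementary model.

\begin{lem}\label{lem:A}
There is an operation $\A$ from complexes over $\B$ to complexes of $A$-modules that preserves homotopy equivalences and mapping cones, with $\A(\circ)\simeq0$. Suppose $Z$ has no identity arrows between vertices $\circ$. Let $\alpha,\beta,\zeta,\delta$ be the coefficients of $S_\bullet$, $S_\circ$, $z$ and $y\colon\circ\to\circ$ in its differential $\partial$. Then $\A(Z)$ is homotopy equivalent to the free complex on the vertices $\bullet$ with differential
\begin{equation}\label{eq:A}
\partial_{\bullet\bullet}|_{y=0}+u\,\beta\zeta(1-u\delta\zeta)^{-1}\alpha .
\end{equation}
\end{lem}

\begin{proof}
Send $\bullet$ to $A$. Send $\circ$ to the contractible complex $[e_1\to e_2]\oplus[e_3\to e_4]$, where each $e_i$ generates a copy of $A/(x)$. Send $x$ to $x$, and put
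\[
S_\bullet\colon 1\mapsto e_2,\qquad z\colon e_1\mapsto e_4,\qquad S_\circ\colon e_3\mapsto-u,
\]
with the other $e_i$ going to zero. These are chain maps that satisfy the relations of $\B$. So they define a functor, and $\A(Z)$ is the total complex.

The path $y$ acts by zero on $\bullet$ and by $e_3\mapsto-ue_2$ on $\circ$. The paths $z^2$ and $S^3$ act by zero. Cancel all copies of $e_1\to e_2$ and $e_3\to e_4$. The resulting zigzags are the terms $u^{j+1}\beta\zeta(\delta\zeta)^j\alpha$. Their signs are positive, because two consecutive cancelled arrows have opposite Koszul signs, which compensates for the sign of $-u$. The series is finite because $\delta\zeta$ raises homological degree.
\end{proof}

Let $\tau T=T+Q_1$ be the result of adding a crossing on the right. The complex $\tau Z$ is the cone of a map to $Z$ from a complex with only vertices $\circ$. Hence $\A(\tau Z)\simeq\A(Z)$.

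\subsection{Cap-trivial tangles}

The next lemma is essentially contained in \cite[\S4.1]{Mar}. We give an algebraic proof that covers all components.

\begin{lem}\label{lem:shape}
If $T$ is cap-trivial and $\Rd(T)$ is curve-like, then $\Rd(T)|_{x=0}$ is the sum of one tail $\Rd(Q_n)$ and some chains.
\end{lem}

Here $\Rd(Q_n)$ has $|n|$ vertices $\circ$. It is $\cdots\xra{y}\circ\xra{z}\circ\xra{S}\bullet$ for $n\ge0$, and the transpose of $\Rd(Q_{-n})$ for $n<0$.

\begin{proof}
The reduced Khovanov complex of $T(\infty)$ has one generator $v$ for each vertex $\bullet$, and two generators $v,sv$ for each vertex $\circ$. Only the following arrows $v\to v'$, which we call active, contribute to it. An arrow $S_\circ$ gives $v\mapsto v'$. An arrow $S_\bullet$, $z$ or $y\colon\circ\to\circ$ gives $v\mapsto sv'$. The complex splits along the components of the graph of active arrows, and its homology has rank one.

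A vertex $\circ$ with no outgoing active arrow contributes the homology class $v$. One with no incoming active arrow contributes $sv$. All these classes are independent. A vertex $\bullet$ meets at most one active arrow, and the rank of a component has the parity of its number of vertices $\bullet$.

So an acyclic component is a directed path with two ends $\bullet$, that is, a chain. The remaining component has exactly one vertex $\bullet$ and is also a directed path, so it is a tail. Apart from the places for powers of $x$, only one place for a further arrow is free, at the far end of the tail. An arrow needs two places, so all other arrows are powers of $x$.
\end{proof}

Formula \eqref{eq:A} now shows that $\A(\Rd(T))$ is the complex $\A(T)$ of the introduction. By Theorem~\ref{thm:class}, its homotopy type and $n$ determine $\Rd(T)$. The twist $\tau$ commutes with setting $x=0$, so $n(\tau T)=n(T)+1$.

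\begin{lem}\label{lem:nowrap}
With either sign on $t$, no arrow $x^1$ of $\A(T)$ runs from a positive to a negative vertex.
\end{lem}

\begin{proof}
Suppose there is one. After applying a power of $\tau$, the complex $\Rd(T)$ contains a path $\circ\xra{S}\bullet\xra{x}\bullet\xra{S}\circ$. So the product of the coefficients of $S_\circ$, $x$ and $S_\bullet$ is non-zero. This property is invariant under isomorphisms of reduced complexes. It passes to the cone of $G$ on $\Rd(T)$, whose curve is $\Kh(T)$.

Over any field, every component of $\Kh(T)$ is a rational or a special curve (\cite[\S1.2]{KWZ26}; for $\mathbb F_2$, see \cite{KWZ22}). The pairing with $Q_\infty$ has rank one. This leaves only the rational curve of length one and some integer slope, together with special curves of slope $\infty$; compare \cite[\S3]{KWZ21}. Each of these consists of two copies of a tail or of a chain, and its $x$-arrows join corresponding vertices. None contains a path as above.
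\end{proof}

\section{Construction of the operator}\label{sec:con}

\subsection{On tangles}

Write $T_1\star T_2$ for $T_1$ stacked on top of $T_2$, and put $\sigma T=T\star Q_1$. The twists $\tau$ and $\sigma$ generate an action of $PSL_2(\mathbb Z)$ on tangles. They act on slopes by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. For $p\ge1$ choose
\begin{equation}\label{eq:rho}
\rho=\begin{pmatrix}p&-q\\ r&-c\end{pmatrix},\qquad qr-pc=1 .
\end{equation}
It sends the slope $q/p$ to $0$ and the slope $\infty$ to $p/r$.

Place $K_{p,q}$ equivariantly on the boundary of a tubular neighbourhood of $K$. Its exterior is then the union of that neighbourhood and the exterior of $K$, glued along an annulus of slope $q/p$. In the quotient, $T$ is glued to its trivial cap along a twice-punctured disc, and $\rho$ moves this disc to the bottom of the ball. On the new boundary, the slope $\infty$ is the meridian. The slope $0$ is the cabling slope, which is $pq$ in the Seifert framing. Therefore
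\begin{equation}\label{eq:cable}
\Cb_{p,q}T=\tau^{pq}\big(\rho T\star Q_{-p/r}\big).
\end{equation}
Replacing $\rho$ by $\sigma^k\rho$ does not change this tangle, since $Q_{1/k}\star Q_{-p/(r+kp)}=Q_{-p/r}$. For $p=1$ we may take $r=0$, so $\Cb_{1,q}T=T$. The operator $\Cb^0$ of \cite{Mar} is $\Cb_{2,1}$.

\subsection{On type D structures: twisting}

Call a reduced complex $X$ \emph{positive} if the coefficient of $S_\bullet$ in its differential is zero; longer paths are allowed. Let $X^0$ and $X^1$ be the spans of the vertices $\circ$ and $\bullet$, and put $V_X=X^0\oplus X^1$. We record $X$ by three differentials that depend polynomially on a variable $\lambda$ and vanish at $\lambda=0$:
\begin{itemize}
\item $d_X^0(\lambda)$ on $X^0$ consists of the powers of $z$, with $z=\lambda$;
\item $d_X^1(\lambda)$ on $X^1$ consists of the powers of $x$, with $x=\lambda$;
\item $\Delta_X(\lambda)$ on $V_X$ consists of the powers of $S$, with $S_\circ=\lambda$ and $S_\bullet=1$.
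\end{itemize}
Without an argument, $d^0_X,d^1_X,\Delta_X$ denote the coefficients of $\lambda$. These are odd operators of square zero. Let $f\colon X^0\to X^1$ be the coefficient of $S_\circ$, which is a component of $\Delta_X$.

\begin{lem}\label{lem:twist}
Let $X$ be positive. Then $\tau X$ has a positive model $X'$ with $X'^0=V_X$ and $X'^1=\bar X^1$, where $\theta\colon X^1\to\bar X^1$ is an odd isomorphism, and
\[
d^0_{X'}(\lambda)=-\Delta_X(-\lambda),\qquad
\Delta_{X'}(\lambda)=-d^0_X(-\lambda)+\lambda\theta,\qquad
d^1_{X'}(\lambda)=\theta\, d^1_X(\lambda)\,\theta^{-1}.
\]
Up to signs, $\sigma X$ has a positive model of the same form, with the superscripts $0$ and $1$ exchanged and the direction of $\theta$ reversed.
\end{lem}

\begin{proof}
Up to homotopy, the two twists act on $\B$ as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
&\circ&\bullet&x&z&S_\circ&S_\bullet\\\hline
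\tau&\circ&[\circ\xra{S}\bullet]&x&-y&-z&1_\circ\\
\sigma&[\circ\xra{S}\bullet]&\bullet&-y&z&-x&1_\bullet
\end{array}
\end{equation}
Indeed, $\tau\circ$ is the cone of the merge of a circle, with dot $s$, into the right arc of $\circ$. The kernel of the merge is generated by $s-z$. On this generator, $z$ acts as $s$, which gives $-y$. The saddle $S_\circ$ sets $s=0$, which gives $-z$. The saddle $S_\bullet$ creates $s+G=(s-z)+y$, which gives $1_\circ$. Similarly, $\sigma\bullet$ is the cokernel of the split $1\mapsto s+y$. There $x$ acts as $s=-y$, the saddle $S_\circ$ creates $s+G=-x$, and $S_\bullet$ sends $1$ to $1$.

Each twist is invertible up to homotopy. So the images of $\circ$ and $\bullet$ have no morphisms of negative homological degree between them, up to homotopy. The twist of any complex is therefore homotopy equivalent to \emph{every} one-sided twisted complex whose terms and first-order maps are given by \eqref{eq:table}. This is the usual uniqueness of convolutions: the obstructions to extending the identity of the terms lie in those vanishing groups.

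The table is strictly multiplicative on paths other than the single saddle $S_\bullet$. So for positive $X$ we may simply substitute it into the differential. Multiplying the result by $-1$, and absorbing the Koszul sign into $\theta$, gives the stated formulas.
\end{proof}

For coprime $p,r\ge1$, the tangle $Q_{p/r}$ is obtained from $Q_1$ by a positive word in $\tau$ and $\sigma$. By Lemma~\ref{lem:twist}, its complex is a path graph with $p$ vertices $\circ$, with $r$ vertices $\bullet$, and with labels $x,y,z,S_\circ$. Its transpose is $Y=\Rd(Q_{-p/r})$; \emph{the letter $Y$ always denotes a complex of this kind}.

Define $d_Y^0$ and $d_Y^1$ as above. Let $\Delta_Y$ be the sum of the coefficients of $y$ and $S_\bullet$, and let $g\colon Y^1\to Y^0$ be the coefficient of $S_\bullet$. Thus $\Delta_YY^0\subset Y^0$. The signs of the arrows of a path graph can be chosen freely. So by transposition, $Y'=\tau^{-1}Y$ has $Y'^0=V_Y$ and $Y'^1=\bar Y^1$, with an odd isomorphism $\bth\colon\bar Y^1\to Y^1$ and
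\begin{equation}\label{eq:Ytwist}
d^0_{Y'}=\Delta_Y,\qquad \Delta_{Y'}=d_Y^0+\bth,\qquad d^1_{Y'}=-\bth^{-1}d^1_Y\bth .
\end{equation}

\begin{lem}\label{lem:pos}
Let $T$ be cap-trivial, let $\rho$ be as in \eqref{eq:rho} with $p,r\ge1$, and let $Y=\Rd(Q_{-p/r})$. Then $\Rd(\rho T)$ has a positive model $X$ with the following properties.
\begin{enumerate}
\item[(i)] There is a sign $\epsilon$ with $\epsilon(np-q)\ge0$, the same for $\rho$ and $\tau\rho$, such that
\[
(\dim X^0,\dim X^1)=\kappa\,(p,r)+\epsilon\,(np-q,\;nr-c).
\]
\item[(ii)] At least one of $\Delta_X$, $d_X^1$, $\Delta_Y$, $d_Y^1$ is acyclic.
\item[(iii)] If $p=r=1$, then $d_X^0(\lambda)$ and $d_X^1(\lambda)$ are linear in $\lambda$, one of $d^0_X$ and $d_X^1$ is acyclic, and $fd_X^0+d_X^1f\colon X^0\to X^1$ has maximal rank.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=\omega\sigma\tau^k$, where $\omega$ is a positive word in $\tau$ and $\sigma$. Replacing $T$ by $\tau^kT$, assume $k=0$. Give $t$ the sign $\epsilon=+1$ if $n\ge0$, and $\epsilon=-1$ if $n<0$. Then the negative vertices are exactly the sources of arrows $S_\bullet$.

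We first compute $\sigma\Rd(T)$, ignoring signs of arrows. Number the vertices $\circ_i$ of a chain from its source, and substitute \eqref{eq:table}. Each $\circ_i$ becomes $\circ_i\xra{S}\bullet_i$, and each negative vertex $a$ acquires an arrow $a\xra{1}\bullet_1$. The only composites that fail to vanish are $v\xra{y^k}a\xra{1}\bullet_1$, coming from arrows $v\xra{x^k}a$. Adding the arrows $v\xra{S^{2k-1}}\circ_1$ corrects them. As in the proof of Lemma~\ref{lem:twist}, the result is a model for $\sigma\Rd(T)$.

Now cancel the arrows $a\to\bullet_1$. A chain with $2j$ vertices $\circ$ becomes the zigzag
\[
\circ_1\xra{z}\circ_2\xra{S}\bullet_2\xra{x}\bullet_3\xla{S}\circ_3\xra{z}\circ_4\xra{S}\cdots\xra{z}\circ_{2j}\xra{S}\bullet_{2j}\xra{x}\bullet_{2j+1}.
\]
Its two ends replace the negative and the positive end of the chain. The tail becomes an initial segment of such a zigzag if $n<0$, and a final segment if $n\ge0$. This segment has $|n|$ vertices $\circ$ and $|n+1|$ vertices $\bullet$. An arrow $x^k$ of $\Rd(T)$ becomes $S^{2k}$ if its ends have equal signs. It becomes $S^{2k+1}$ if it runs from negative to positive, and $S^{2k-1}$ if it runs from positive to negative. In the last case $k\ge2$ by Lemma~\ref{lem:nowrap}, so the complex is positive.

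In this model, the arrows $x$ and $z$ pair up all vertices but one. The map $fd_X^0+d_X^1f$ sends $\circ_i$ to $\pm\bullet_{i+1}$ whenever that vertex exists, and to zero otherwise. This proves (iii), and (i) for trivial $\omega$. By Lemma~\ref{lem:twist}, $\omega$ acts on dimension vectors by its matrix, which proves (i) in general.

For (ii), consider the dimensions of the homologies of $(\Delta,d^0,d^1)$. For trivial $\omega$, they are $(0,1,1)$ for $Y$, and the second or third is zero for $X$. Twisting permutes the two triples in the same way. So the triples always have zeros in two different positions, and one of these positions is not that of $d^0$.
\end{proof}

\subsection{On type D structures: stacking}

Call a complex $W=W_-\oplus W_+$ over $A$ \emph{bipartite} if its differential has the form
\[
\partial_-(x)+\partial_+(x)+\Lambda(u)+xe(x).
\]
Here $\partial_\pm$ is a reduced differential on $W_\pm$, and the polynomials $\Lambda$ and $e$ map $W_-$ to $W_+$. The constant term of $\Lambda$ consists of identity arrows. Let $\Sigma W$ be the reduced complex with differential $\partial_-+\partial_++u^2\Lambda$, with the grading of $W_-$ shifted accordingly. Since $xu=0$, composing $\Lambda$ with automorphisms of $W_\pm$ that are congruent to $1$ modulo $u$ does not change the isomorphism class of $\Sigma W$. We call such automorphisms \emph{unipotent}.

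From now on we omit tensor signs, extend operators by zero, and use Koszul signs. Thus odd operators on different factors anticommute. Put $\Delta=\Delta_X+\Delta_Y$ and $d^0=d_X^0+d^0_Y$. Let $\pi$ be the projection $V_X\to X^1$, and $\pi_{ij}$ the projection onto $X^iY^j$. Let $\Delta^0=\pi_{00}\Delta\pi_{00}$.

\begin{lem}\label{lem:stack}
For positive $X$, the complex $\A(X\star Y)$ is homotopy equivalent to a bipartite complex $L(X,Y)$ with
\begin{gather*}
W_-=V_XY^1,\quad \partial_-=\Delta_X(-x)+xd_Y^1,\qquad W_+=X^1V_Y,\quad\partial_+=d_X^1(x)+x\Delta_Y,\\
\Lambda=\pi\Delta+(d_X^1-d_Y^1)\pi_{11}+u\,fd^0(1-u\Delta^0d^0)^{-1}g .
\end{gather*}
\end{lem}

\begin{proof}
The vertices $\circ$ of $X\star Y$ span $X^0Y^0$. The vertices $\bullet$ span $X^0Y^1$, $X^1Y^0$ and two copies of $X^1Y^1$, indexed by the labels $1$ and $s$ of the circle. Put the copy $1$ in $W_-$ and the copy $s$ in $W_+$.

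In \eqref{eq:A} we set $y=0$ on $\bullet$, so that $G=-x$ and $s^2=xs$. The generators then act as follows, where subscripts name the factor.
\[
\begin{array}{c|cccccc}
&x_X&y_X&z_X&x_Y&y_Y&z_Y\\\hline
X^0Y^1&&-x&0&x&0&\\
X^1Y^0&x&0&&&x&0\\
X^1Y^1&s&s-x&&x-s&s&
\end{array}
\]
On $V_XY^1$, the saddle $S_\circ$ of $X$ sends $1$ to $s-x$. A factor $S_\bullet$ in a path of $X$ sends $1\mapsto1$ and $s\mapsto0$. On $X^1Y^1$, the saddle $S_\bullet$ of $Y$ sends $1\mapsto1$ and $s\mapsto x$.

It follows that $W_+$ is a subcomplex. Reading off $W_+$ and the quotient gives $\partial_\pm$. The constant terms from $W_-$ to $W_+$ are $f$, $g$, and $\pi_{11}\Delta+d_X^1-d_Y^1$ on $X^1Y^1$. Finally, in \eqref{eq:A} we have $\alpha=g$, $\beta=f$, $\zeta=d^0$ and $\delta=\Delta^0$.
\end{proof}

\section{Structural properties}\label{sec:str}

\subsection{The pinch lemma}

We first add one twist to each factor. Put
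\[
\Pi=\pi\Delta(1-ud^0\Delta)^{-1}\colon V_XY^1\to X^1V_Y,\qquad \mathbf d=d^0+(d_X^1+d_Y^1)\pi_{11}.
\]

\begin{lem}\label{lem:one}
For positive $X$, the complex $\A(\tau X\star\tau^{-1}Y)$ is homotopy equivalent to the reduced bipartite complex $K(X,Y)$ with $e=0$ and
\begin{gather*}
K_-=X^0Y^1,\quad\partial_-=d_X^0(x)-xd_Y^1,\qquad K_+=X^1Y^0,\quad\partial_+=d_X^1(x)-xd_Y^0,\\
\Lambda=u\,\pi_{10}\Delta(1-u\mathbf d\Delta)^{-1}.
\end{gather*}
\end{lem}

\begin{proof}
Use the models $X'$ and $Y'$ of Lemma~\ref{lem:twist} and \eqref{eq:Ytwist}. In $L(X',Y')$ we have
\[
W_-=(V_X\oplus\bar X^1)\bar Y^1,\qquad W_+=\bar X^1(\bar Y^1\oplus V_Y).
\]
The map $\Lambda$ is $\theta\pi+u\theta\Pi\bth$ on $V_X\bar Y^1$, and $\bth+d^1_{X'}-d^1_{Y'}$ on $\bar X^1\bar Y^1$. We cancel the isomorphisms $\theta\colon X^1\bar Y^1\to\bar X^1\bar Y^1$ and $\bth\colon\bar X^1\bar Y^1\to\bar X^1Y^1$. What remains is $X^0\bar Y^1\oplus\bar X^1Y^0$, which we identify with $K_-\oplus K_+$ using $\bth$ and $\theta$. The cancellation can be computed separately at $u=0$ and at $x=0$.

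At $u=0$, the $z$-arrows of $X'$ and $Y'$ play no role. Without them, $X'$ splits as $X^0\oplus(X^1\oplus\bar X^1)$, and $Y'$ splits in the same way. So the cancelled part is a direct summand, and so is each of the two remaining parts. Restricting $\partial_\pm$, and conjugating by the odd maps $\bth$ and $\theta$, gives the stated differentials.

At $x=0$, take $v\in V_XY^1$ and $w\in X^1Y^1$. Then
\[
\Lambda\big(\bth^{-1}v+\theta\bth^{-1}w\big)=\theta\bth^{-1}\big(\pi v-(d_X^1+d_Y^1)w\big)+\theta\,(u\Pi v-w).
\]
To cancel, we fix $v_0=\pi_{01}v$ and require the image to lie in $\bar X^1Y^0$. This means that $w=u\pi_{11}\Pi v$ and $v=v_0+(d_X^1+d_Y^1)w$. With $\tilde v=(1-ud^0\Delta)^{-1}v$, these equations give $\tilde v=v_0+u\mathbf d\Delta\tilde v$. The image is $u\theta\pi_{10}\Delta\tilde v$, which is the stated formula.
\end{proof}

\begin{lem}[Pinch lemma]\label{lem:pinch}
For positive $X$,
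\[
\A(\tau^2X\star\tau^{-2}Y)\simeq\Sigma L(X,Y).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:one}, the left side is $K(X',Y')$. Identify $K_-=V_X\bar Y^1$ with $V_XY^1$ by $\bth$, and $K_+=\bar X^1V_Y$ with $X^1V_Y$ by $\theta$. The $x$-differentials become $\Delta_X(-x)+xd_Y^1$ and $d_X^1(x)+x\Delta_Y$, which are those of $L(X,Y)$. It remains to compare the $u$-differentials up to unipotent factors. We do this by factoring words.

The $u$-differential of $K(X',Y')$ is a sum of words that alternate between
\[
\Delta'=d^0+\theta+\bth\qquad\text{and}\qquad \mathbf d'=\Delta+(d^1_{X'}+d^1_{Y'})\pi_{\bar X^1\bar Y^1},
\]
beginning and ending with $\Delta'$. Each word uses $\theta$ once and $\bth$ once. The letters applied before the first of these two sum to a unipotent factor, and so do those applied after the second. If $\bth$ is applied first, the middle parts sum to $u^2\theta\Pi\bth$. If $\theta$ is applied first, the middle part is
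\[
u^2\,\bth(d^1_{X'}+d^1_{Y'})\theta\pi=u^2\,\theta(d_X^1-d_Y^1)\pi_{11}\bth .
\]
So up to unipotent factors, the $u$-differential is $u^2\big(\Pi+(d_X^1-d_Y^1)\pi_{11}\big)$.

Next we factor the words $\Delta d^0\Delta\cdots d^0\Delta$ in $\Pi$. Split off the longest initial part $(d^0\Delta)^j$ that stays in $V_XY^1$. These parts sum to a unipotent automorphism $U_-$ of $V_XY^1$. It satisfies $\pi_{11}U_-=\pi_{11}$, because $d^0$ maps $V_XY^1$ into $X^0Y^1$.

The next letter either ends the word in $X^1Y^1$, or is $g$. After $g$ the word stays in $V_XY^0$; in that case, split off the part after the first arrival in $X^1Y^0$. These parts sum to the unipotent automorphism $U_+=\pi_{10}(1-u\Delta d^0)^{-1}$ of $X^1Y^0$, which we extend by the identity on $X^1Y^1$.

The remaining middle part is either a single letter $\pi\Delta$, or a word $fd^0(\Delta^0d^0)^jg$ that passes through $X^0Y^0$. Hence
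\[
\Pi+(d_X^1-d_Y^1)\pi_{11}=U_+\Lambda U_-,
\]
with $\Lambda$ as in Lemma~\ref{lem:stack}.
\end{proof}

\subsection{Reading off the curve}

The complex $\Sigma W$ is not determined by the homotopy type of $W$, because identity arrows of $W$ become arrows $u^2$. The next lemma controls these arrows. Call $W_\pm$ \emph{free} if the coefficient of $x$ in $\partial_\pm$ is acyclic. Equivalently, $W_\pm$ is a sum of copies of $\mathrm{Cone}(x)$.

\begin{lem}\label{lem:free}
Let $W$ be bipartite, with $\dim W_+-\dim W_-=\epsilon=\pm1$. Suppose $W$ is homotopy equivalent to a curve-like complex $M$ in which exactly one vertex meets no $u$-arrow. Give this vertex the sign $\epsilon$. If $W_+$ is free, then $M$ is a signed complex and $\Sigma W\cong\Sigma_-M\oplus C_2^{\oplus m}$ for some $m$. If $W_-$ is free, the same holds with $\Sigma_+$.
\end{lem}

\begin{proof}
By transposition we may assume that $W_+$ is free.

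First, $\Sigma W$ can be made curve-like by changing the bases of $W_-$ and $W_+$ separately. To see this, multiply $\Lambda$ by a very large power of $u$, so that $W_-$ and $W_+$ lie in distant homological degrees, and apply Theorem~\ref{thm:class}. By degrees, the resulting isomorphism is block diagonal except for multiples of $u$ from $W_-$ to $W_+$. These do not affect the differential and can be dropped. Use the new bases for $W$ too.

The vertices of $W_+$ now come in pairs $b\xra{x}b'$. Let $U$ and $U'$ be the spans of the $b$ and of the $b'$, and identify them by these arrows. Let $\psi(x)$ and $\phi(x)$ be the components in $U$ and $U'$ of the differential $W_-\to W_+$ at $u=0$. For $a\in W_-$, subtract from $a$ the element $x^{-1}(\phi(x)-\phi(0))a$ of $U\otimes\kk[x]$. This makes $\phi$ constant and does not change $\partial_\pm$ or $\Lambda$. The equation $\partial^2=0$ then says
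\begin{equation}\label{eq:psi}
x\psi=-\phi\,\partial_- .
\end{equation}
By \eqref{eq:psi}, the identity arrows that end in $U$ are exactly the arrows $a\to b$ completing a path $a\xra{x}a'\xra{1}b'$. These four vertices form an anticommuting square. It is a summand of $W$, and gives a copy of $C_2$ in $\Sigma W$. Discard all such squares.

After rescaling, each remaining identity arrow has the form $\hat b\xra{-1}b'\xla{x}b$, and no arrow $x^1$ ends at $\hat b$. By \eqref{eq:psi}, a term $x^k\hat b$ of the differential is accompanied by the term $x^{k-1}b$, and there are no other terms in $\psi$. Put $\tilde b=b+x\hat b$. The elements $\tilde b$, together with all vertices other than the $b,b',\hat b$, span a subcomplex with contractible quotient.

This subcomplex is curve-like. The vertex $\tilde b$ inherits the $u$-arrow of $b$ and the $x$-arrow of $\hat b$. The exponent of an $x$-arrow rises by one if it starts at some $\hat b$, and drops by one if it ends at some $\hat b$. Coefficients do not change. By Theorem~\ref{thm:class} the subcomplex is $M$. Its positive vertices are those that come from $W_+$; for $t$ this follows by counting dimensions.

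The positive vertices of $M$ are therefore of two kinds. There are pairs $b\xra{x}b'$ that meet no identity arrow, and there are the vertices $\tilde b$. No $\tilde b$ is joined to a positive vertex by $x^1$, since no arrow $x^1$ ends at any $\hat b$. An arrow from a positive to a negative vertex has had its exponent raised, so it is not $x^1$. Reversing the passage from $W$ to $M$, and then applying $\Sigma$, is now exactly Definition~\ref{def:Sigma}.
\end{proof}

\subsection{The cabling formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by descending induction that $\A(\Cb_{p_i,q_i}T)\cong M_i$ whenever $p_i\ge1$. For $p_i=1$ this is the equality $\Cb_{1,q_i}T=T$. For the inductive step, drop the index $i$, and write primes for the index $i+1$.

Mirroring $T$ and negating $q$ transposes the whole statement. So we may assume that $qr-pc=1$ with $0<r\le p/2$. Let $\rho$ be the matrix \eqref{eq:rho}, and let $(P,R)$ be the dimension vector of Lemma~\ref{lem:pos}(i). Then $P=\kappa p+|q-np|$, and $pR-rP=\operatorname{sign}(np-q)$. Put
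\[
w_-=(P-R)r,\qquad w_+=R(p-r).
\]
We claim that $\A(\Cb_{p,q}T)\simeq\Sigma W$, where $W$ is bipartite, $\dim W_\pm=w_\pm$, one of $W_\pm$ is free, and $W\simeq M_{i+1}$.

\emph{Case $p\ge3$.} The matrix $\tau^{-2}\rho$ is the matrix \eqref{eq:rho} for $(p',q')$, with first column $(p-2r,r)$. Let $X$ and $Y$ be given by Lemma~\ref{lem:pos} for this matrix, and put $W=L(X,Y)$. By \eqref{eq:cable} and the pinch lemma, $\A(\Cb_{p,q}T)\simeq\Sigma W$. By Lemma~\ref{lem:stack} and induction, $W\simeq\A(\Cb_{p',q'}T)\cong M_{i+1}$.

The dimension vectors of $X$ and $Y$ are $(P-2R,R)$ and $(p-2r,r)$, so $\dim W_\pm=w_\pm$. By Lemma~\ref{lem:pos}(ii) and the K\"unneth formula, one of $W_\pm$ is free. Lemma~\ref{lem:pos}(i) also shows that $P'=P-2R$, and that $np'-q'$ is zero or has the sign of $np-q$. So this sign is $\epsilon$ at every step.

\emph{Case $p=2$.} Let $X$ and $Y=\Rd(Q_{-1})$ be given by Lemma~\ref{lem:pos} for $\tau^{-1}\rho$. By Lemma~\ref{lem:one}, $\A(\Cb_{p,q}T)\simeq K(X,Y)$. This complex has $K_-\cong X^0$ and $K_+\cong X^1$, with $\partial_-=xd^0_X$ and $\partial_+=xd_X^1$, and
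\[
\Lambda=u^2(fd_X^0+d_X^1f)g+O(u^3).
\]
The leading coefficient anticommutes with the $x$-differentials. So dividing $\Lambda$ by $u^2$ gives a bipartite complex $W$ with $\Sigma W=K(X,Y)$. By Lemma~\ref{lem:pos}(iii), one of $W_\pm$ is free, and the identity arrows of $W$ have maximal rank. Since $|w_+-w_-|=1$, the complex $W$ is homotopy equivalent to a single vertex. This proves the claim.

In both cases
\[
w_+-w_-=\epsilon,\qquad 2(w_++w_-)=pP-p'P' .
\]
Hence $\min(w_-,w_+)=\ell_i$, and this is the number of $u$-arrows of $\Sigma W$. A free complex has even dimension, and exactly one of $w_\pm$ is even. So Lemma~\ref{lem:free} applies with $\Sigma_\eta$, where $\eta$ is the sign for which $w_\eta$ is odd. That sign is $(-1)^{\ell_i}\epsilon=\eta_i$, which completes the induction.

It remains to find the tail; we return to $i=1$. Step $i$ adds $2\ell_i$ to the sum of the exponents of $u$. Therefore $\hat\kappa=\kappa(\Cb_{p,q}T)$ equals $4\sum\ell_i$ for even $p$, and $\kappa+4\sum\ell_i$ for odd $p$. The sum telescopes, and we get
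\[
pP_1-\hat\kappa=2N\quad(p\text{ even}),\qquad pP_1-\hat\kappa=2N+\epsilon(n-q_{N+1})\quad(p\text{ odd}).
\]
Now write $\Rd(\rho T\star Q_{-p/r})$ as a stacking $X\star Y$, as in Lemma~\ref{lem:stack}. It has $pP_1$ vertices $\circ$, and all of them survive reduction. So its tail has $pP_1-\hat\kappa$ vertices $\circ$.

In this complex, arrows $S_\bullet$ start in $W_-$, arrows $S_\circ$ end in $W_+$, and identity arrows run from $W_-$ to $W_+$. Cancellation preserves these properties. So in the reduced complex, the coefficients of $S_\bullet$ and $S_\circ$ have ranks at most $w_-$ and $w_+$. A tail of negative slope would make the first rank $\ell_1+1$, and a tail of positive slope would do so for the second. Thus the slope is $\epsilon(pP_1-\hat\kappa)$. Adding $pq$, as in \eqref{eq:cable}, gives the stated formulas.
\end{proof}

\begin{rmk}[Bigradings]\label{rmk:gr}
Every step above is homogeneous, so the proof also gives the relative bigradings. Write $[\,\cdot\,]$ for the Poincar\'e polynomial in $\hh$ and $\qq$. In Lemma~\ref{lem:twist}, the pair $(a,b)=([X^0],[X^1])$ changes by
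\[
\tau\colon(a,b)\mapsto(a+\qq b,\ \hh\qq^2b),\qquad\sigma\colon(a,b)\mapsto(\hh^{-1}\qq^{-2}a,\ \qq^{-1}a+b).
\]
For $p_i\ge3$, the complex $W$ of step $i$ has
\[
[W_-]=([X^0]+\qq[X^1])\,[Y^1],\qquad[W_+]=[X^1]\,([Y^0]+\qq^{-1}[Y^1]).
\]
For $p_i=2$, it has $[W_-]=\hh\qq^3[X^0]$ and $[W_+]=[X^1]$. When the step uses the mirror, these formulas apply to the transposed complexes.

Shift $M=M_{i+1}$ so that $[M_+]-\hh[M_-]=[W_+]-\hh[W_-]$, where $M_\pm$ is spanned by the vertices of sign $\pm$. Cancellation preserves this polynomial, and it is non-zero, so the shift is determined. Grade $\Sigma_{\eta_i}M$ by keeping $M_+$ in place and multiplying $[M_-]$ by $\hh^{-4}\qq^{-8}$. Each new square has two positive vertices, and the lower ones have Poincar\'e polynomial
\[
\big([W_+]-[(\Sigma_{\eta_i}M)_+]\big)\big/(1+\hh\qq^2).
\]
The polynomials $[W_\pm]$ depend only on $\Rd(T)|_{x=0}$.
\end{rmk}

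\subsection{Geography}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Put $\eta_{N+1}=\epsilon$. We show by descending induction that the non-compact component of $M_i$ is a spiral, and that its vertex without an $x$-arrow has sign $\eta_i$. All other vertices of a spiral are joined in pairs of equal sign by arrows $x^1$. So $\Sigma_{\eta_i}$ attaches new vertices only at this free end, and does so exactly when $\eta_i\ne\eta_{i+1}$. That happens when $\ell_i-\ell_{i+1}$ is odd.

Step $i$ creates $\ell_i-\ell_{i+1}$ arrows $u^2$, and these become $u^{2i}$ in $M_1$. This gives the decomposition. The dependence on $\Rd(T)|_{x=0}$ follows from Remark~\ref{rmk:gr}. The tangle $Q_{n+\epsilon\kappa}$ has the same sign $\epsilon$ and the same numbers $P_i$ as $T$, for $i\le N$. Applying \eqref{eq:cable} to it gives the stated torus knot, up to framing.

To realize every spiral, take $T=Q_0$ and build the pinch sequence backwards from $(0,1)$. Given $(p',q')$ with $p'$ even and $q'>0$, choose $r\ge1$ and $c\ge0$ with $q'r-p'c=1$. Then $(p'+2r,q'+2c)$ pinches to $(p',q')$, and $\ell=c(p'+r)\equiv c\pmod 2$. Replacing $(r,c)$ by $(r+p',c+q')$ changes this parity. So the parities of the $\ell_i$ can be prescribed freely. Negating $q$ gives the transposed spirals.
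\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
In the notation of the inductive step, $\eta_i=+1$ exactly when $w_+=R(p-r)$ is odd. If the step uses the mirror, this sign is reversed. Whether it does depends only on $(p_i,q_i)$.

(a) If $p$ is even, then $r$ and $p-r$ are odd. Since $\kappa$ is even, $R\equiv n+c\pmod2$. So each $\eta_i$ equals $(-1)^n$ times a sign that depends only on $(p,q)$. The spiral is determined by $(\epsilon;\eta_1,\dots,\eta_N)$, and transposing it negates all these signs. Up to transposition we may thus take $\epsilon=-1$, and then only the parity of $n$ matters. The two torus knots in the statement arise from tangles $Q_n$ with $\epsilon=-1$ and with consecutive values of $n$.

(b) If $p$ is odd, then exactly one of $r$ and $p-r$ is even, and this decides which of $w_\pm$ is even. So the $\eta_i$ depend only on $(p,q)$. The slope of the output tail satisfies
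\[
n(\Cb_{p,q}T)-pq=\epsilon\,(2N+|n-q_{N+1}|),
\]
so it determines $\epsilon$ and $n$. Each $\Sigma_\pm$ acts on components separately. It can be undone, because the attached $u$-arrows are exactly those with exponent $2$. This recovers the non-compact component of $\BN(T)$. Finally, $\Sigma_\pm$ never lowers the number of $u$-arrows, and by Corollary~\ref{cor:even} that number is unbounded on non-compact components.
\end{proof}

\subsection{Examples: cables of the unknot and of the trefoil}

For the unknot, $\kappa=n=0$ and $\A(T)$ is a single vertex. The decomposition in Corollary~\ref{cor:even} then holds for odd $p$ as well, with the same proof. For instance, $(4,5)$ pinches to $(2,3)$, and $(\ell_1,\ell_2)=(3,1)$. So the quotient tangle of $T(4,5)$ has a tail of slope $16$, and its complex over $A$ is
\[
[\,t\xla{x}\cdot\xra{u^4}\cdot\,]\oplus C_2 .
\]

The right-handed trefoil is the $(2,3)$-cable of the unknot. It has $\A(T)=[\,t\xla{x}a\xra{u^2}b\,]$ and $\kappa=n=4$. Its $(2,1)$-cable has $\epsilon=+1$, $P_1=15$ and $\ell_1=7$. We obtain three copies of $C_2$ and the mirror of the trefoil arc, in agreement with \cite[\S\S3.4, 4.3]{Mar}.

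For the $(3,1)$-cable of the trefoil, $(3,1)$ pinches to $(1,1)$. Here $\epsilon=+1$, $(P_1,P_2)=(23,7)$, $\ell_1=15$ and $\eta_1=-1$. The result is
\[
\big[\,t\xra{x}t'\xla{u^2}\hat t\xla{x^2}a\xra{u^4}b\xra{x}b'\xla{u^2}\hat b\,\big]\oplus C_2^{\oplus6},
\]
with $n=8$ and $\kappa=64$. The arrow $x$ of the trefoil survives in the cable as $x^2$.

\end{document}
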